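\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vg}{\mathrm{v}_g}
\newcommand{\pl}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}

\title{Segal axioms for Liouville CFT with boundary: a short proof of the gluing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

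\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guillarmou, Rhodes and Wu that the Liouville amplitudes of surfaces with corners compose under gluing along circles and half-circles. We release the Fourier modes of the field on the cut one at a time. Each step produces one number, a capacity, which a one-dimensional variational problem confines between a hyperbolic tangent and a hyperbolic cotangent. The Gaussian integral over the cut and the ratio of the determinants of Laplacians are both expressed by the product of these capacities, and this product cancels. The proof covers self-gluing and gives the exact constants. It uses no Fredholm determinant, no pseudo-differential operator and no heat kernel expansion at the corners.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conformal bootstrap \cite{BPZ84} computes the correlation functions of a two-dimensional Conformal Field Theory (CFT) from a few elementary ones. Its extension to surfaces with boundary goes back to Cardy \cite{Cardy84}. Segal \cite{Seg04} gave this program a geometric form: each piece of a surface carries an amplitude, which is a function of the values of the field along the cuts, and gluing two pieces amounts to integrating over these values.

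For Liouville CFT, the gluing axiom was proved on closed surfaces by Guillarmou, Kupiainen, Rhodes and Vargas \cite{GKRV21}. On surfaces with boundary it is the main theorem of Guillarmou, Rhodes and Wu \cite{GRW24}, and it underlies their proof of the boundary bootstrap \cite{GRW26}. The purpose of this paper is to give an elementary proof of that theorem.

\subsection{Liouville CFT with boundary}
Fix $\gamma\in(0,2)$, $Q=\frac\gamma2+\frac2\gamma$ and $\mu\geq0$. On a compact surface $(\Sigma,g)$ with geodesic boundary, Liouville CFT is the formal measure $e^{-S(\phi)}D\phi$ with action
\[
S(\phi)=\frac1{4\pi}\int_\Sigma\big(|d\phi|_g^2+QK_g\phi+4\pi\mu e^{\gamma\phi}\big)\dd\vg+\int_{\pl\Sigma}\mu_Be^{\frac\gamma2\phi}\,\dd\ell_g .
\]
Here $K_g$ is the scalar curvature and $\mu_B\geq 0$ is piecewise constant. One inserts $e^{\alpha_i\phi(x_i)}$ at distinct interior points $x_i$ and $e^{\beta_j\phi(s_j)/2}$ at distinct boundary points $s_j$, always with weights $\alpha_i,\beta_j<Q$. The resulting correlation functions were constructed in \cite{DKRV16,GRV19,HRV18,Wu22} under the conditions
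\begin{equation}\label{seiberg}
\sigma:=\sum_i\alpha_i+\sum_j\frac{\beta_j}2-Q\chi(\Sigma)>0,\qquad \mu>0\ \text{ or }\ \mu_B\not\equiv0 .
\end{equation}

\subsection{Segal functor}
We describe the objects of \cite{GRW24} briefly. Their definitions are recalled in Sections \ref{sec:back} and \ref{sec:amp}.

\medskip\noindent\textbf{Surface decomposition.}
Cutting a surface along circles, and along half-circles that end on the boundary, produces a surface with corners. Its boundary has a Neumann part, inherited from the original boundary, and a Dirichlet part, created by the cuts. The metric is assumed admissible, which makes it a flat product near the cuts.

\medskip\noindent\textbf{Hilbert spaces and amplitudes.}
The fields on a union $\cC$ of circles and half-circles carry a measure $\mu_\cC$. It is Lebesgue measure on the constant modes and Gaussian on the other modes, and the Hilbert space of $\cC$ is $L^2(\mu_\cC)$. The amplitude $\cA_\Sigma(F,\psi)$ is the path integral of a functional $F$, with the insertions, over the fields equal to $\psi$ on the Dirichlet boundary $\pl\Sigma_D$. If $\pl\Sigma_D=\emptyset$ there is no variable $\psi$, and $\cA_\Sigma(1)$ is the correlation function.

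\medskip\noindent\textbf{Gluing theorem.}
We fix $s\in(0,1/2)$ throughout.

\begin{theorem}\label{main}
Let $\Sigma'$ be an admissible surface with corners and marked points, not necessarily connected. Let $\Sigma$ be a connected surface obtained from $\Sigma'$ by gluing $k_\ell$ pairs of Dirichlet circles and $k_h$ pairs of Dirichlet half-circles, with $k_\ell+k_h\geq1$, and let $\Gamma\subset\Sigma$ be the union of the glued curves. If $\pl\Sigma_D=\emptyset$, assume \eqref{seiberg}. Then for every $\psi\in H^{-s}(\pl\Sigma_D)$ and every measurable $F\geq0$ on $H^{-s}(\Sigma)$,
\begin{equation}\label{gluing}
\cA_\Sigma(F,\psi)=C_\Gamma\int\cA_{\Sigma'}(F,\varphi,\varphi,\psi)\,\dd\mu_\Gamma(\varphi),
\end{equation}
where $\varphi$ is placed on both copies of $\Gamma$ in $\pl\Sigma'_D$, and
\[
C_\Gamma=\frac{\delta}{(\sqrt2\,\pi)^{k_\ell}\,(2\pi)^{3k_h/4}},\qquad
\delta:=\begin{cases}1&\text{if }\pl\Sigma_D\neq\emptyset,\\ 2\pi&\text{if }\pl\Sigma_D=\emptyset.\end{cases}
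\]
\end{theorem}

If $\Sigma'=\Sigma_1\sqcup\Sigma_2$ and $F=F_1\otimes F_2$, the integrand is the product of the amplitudes of $\Sigma_1$ and $\Sigma_2$. This gives Theorem 1.1 of \cite{GRW24} and its precise form, Proposition 6.1 there, with the same constants. If $\Sigma'$ is connected, we get the self-gluing formulas of \cite[Propositions 6.2 and 6.3]{GRW24}. In stating all cases at once we follow Xiao and Xie \cite[Section 4]{XX25}, who treat the free field on surfaces with corners. Gluing theorems for massive fields are in \cite{Pic08,Lin24}.

\subsection{Organisation of the paper and differences with earlier proofs}
The proof in \cite{GRW24}, modelled on \cite{GKRV21}, is built around the Dirichlet-to-Neumann operator of the cut. One identifies its inverse with a restricted Green function and shows that it is a smoothing perturbation of a Fourier multiplier. The law of the field on the cut is then normalised by a Fredholm determinant. To cancel this determinant, one extends the Burghelea--Friedlander--Kappeler formula \cite{BFK92} to surfaces with corners. This step uses a heat parametrix at the corners, pseudo-differential operators depending on a parameter, and the expansions of several determinants as the parameter tends to infinity.

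We replace the operator by a sequence of numbers. Order the Fourier modes on $\Gamma$ by increasing frequency $\omega_n$. Let $d_n(\la)$ be the least value of $\int(|du|^2+\la u^2)$ among the functions $u$, vanishing on $\pl\Sigma_D$, whose $n$-th mode on $\Gamma$ is $1$ and whose later modes are $0$. The minimisers form an orthogonal basis, and a one-dimensional problem on a collar of width $a$ gives
\[
2\kappa_n\tanh(a\kappa_n)\leq d_n(\la)\leq2\kappa_n\coth(a\kappa_n),\qquad\kappa_n=\sqrt{\omega_n^2+\la}.
\]
This collar estimate takes the place of all the operator estimates above. The Gaussian integral over the cut becomes a triangular change of variables, and the Markov property is the concatenation of two orthonormal bases. The ratio of determinants follows from one Mellin transform. Corners play no role: a half-circle only differs from a circle in having cosine modes and no sine modes.

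Several ingredients are not ours. The collar estimate is the Dirichlet--Neumann bracketing used for Steklov eigenvalues, see \cite[Section 2.7]{CGGS24}. The Hilbert space proof of the Markov property is the usual one \cite{She07}. Fourier truncation and a Cameron--Martin shift are also used in \cite{GKRV21,GRW24}. Differentiating in a mass parameter is the method of \cite{For87,BFK92}, see also \cite{Carron02}, and the gluing constant for determinants along a closed hypersurface with a product collar was computed by Lee \cite{Lee03}. Closest to our appendix is the recent work of Kalvin \cite{Kal26}. In a different gluing problem he also avoids the expansions of individual determinants, by using a relative zeta function and the convergence of a Fredholm determinant to $1$ at infinity. Our contribution is the reduction of both halves of the gluing theorem to the numbers $d_n(\la)$.

Sections \ref{sec:back} and \ref{sec:amp} contain the definitions and the collar estimate. Section \ref{sec:gluing} proves Theorem \ref{main}, with the computation of determinants placed in Appendix \ref{app}. From \cite{GRW24} we take only definitions, and we quote no gluing formula for fields or for determinants.

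\section{Background and notations}\label{sec:back}

\subsection{Surfaces with corners and admissible metrics}
A surface with corners $(\Sigma,g)$ is a compact oriented Riemannian surface whose boundary consists of circles and of arcs, called half-circles, each marked D or N. At each corner a D-arc meets an N-arc at a right angle. We write $\pl\Sigma_D$ and $\pl\Sigma_N$ for the two parts of the boundary. The D-circles are parametrised by $\theta\in\R/2\pi\Z$ and the D-arcs by $\theta\in[0,\pi]$. The points $s_j$ lie in $\pl\Sigma_N\setminus\pl\Sigma_D$, and $\mu_B$ is a function on $\pl\Sigma_N$.

The surface is \emph{admissible} if $g$ extends smoothly by reflection to the double of $\Sigma$ along $\pl\Sigma_N$, and if $\pl\Sigma_D$ has a collar
\[
\big([0,a]\times\pl\Sigma_D,\ dt^2+d\theta^2\big).
\]
In the coordinate $z=e^{\mp t+i\theta}$ this is the metric $|dz|^2/|z|^2$. The whole boundary is then geodesic.

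To glue two D-curves of the same type, one outgoing and one incoming, we identify the points with the same parameter.\footnote{If half-circles are identified through $\theta\mapsto\pi-\theta$, as in \cite[Section 2.3]{GRW24}, the field $\varphi$ in \eqref{gluing} is to be read on the second copy through that identification.} The glued surface is admissible, and the cut $\Gamma$ has a collar $[-a,a]\times\Gamma$. We take $a$ so small that all collars are disjoint and avoid the marked points. We also fix a smooth function $\vartheta$ on $[0,a]$ equal to $1$ near $0$ and to $0$ near $a$.

\subsection{Laplacian and determinant}
Let $H^1_D(\Sigma)$ be the space of real $H^1$ functions vanishing on $\pl\Sigma_D$, and set
\[
\cE_\la(u)=\int_\Sigma\big(|du|_g^2+\la u^2\big)\dd\vg\quad(\la\geq0),\qquad\cE=\cE_0 .
\]
The Laplacian $\Delta_\Sigma$ with mixed boundary conditions is the operator of the form $\cE$ on $H^1_D(\Sigma)$. Its eigenvalues $\la_1\leq\la_2\leq\cdots$ grow linearly. Its determinant is
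\[
\det\Delta_\Sigma=\exp\big(-\pl_z\zeta_\Sigma(0)\big),\qquad\zeta_\Sigma(z)=\sum_{\la_j>0}\la_j^{-z}\quad(\operatorname{Re}z>1),
\]
so a zero eigenvalue is always omitted. The meromorphic continuation of $\zeta_\Sigma$, regular at $0$, is classical when there are no corners \cite[Chapter 1]{Gil95}. With corners it is a by-product of our proof, see Remark \ref{rem:zeta}.

\subsection{Gaussian Free Fields}
If every component of $\Sigma$ meets $\pl\Sigma_D$, let $V=H^1_D(\Sigma)$. If $\Sigma$ is connected and $\pl\Sigma_D=\emptyset$, let $V$ be a closed complement of the constants in $H^1(\Sigma)$. By the Poincar\'e inequality, $\cE^{1/2}$ is equivalent on $V$ to the $H^1$ norm. The Gaussian Free Field (GFF) is
\begin{equation}\label{GFF}
X=\sqrt{2\pi}\sum_i\xi_iv_i ,
\end{equation}
where $(v_i)$ is an orthonormal basis of $(V,\cE)$ and the $\xi_i$ are independent standard Gaussians. The embedding $V\subset H^{-s}(\Sigma)$ is Hilbert--Schmidt. So the series converges almost surely in $H^{-s}(\Sigma)$, and its law does not depend on the basis.

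When $\pl\Sigma_D=\emptyset$, the usual choice of $V$ is the space of functions of mean zero. Another choice adds a random constant to $X$. This has no effect on $c+X$ once $c$ is integrated against Lebesgue measure. Recall also that, since $s<1/2$, cutting $\Sigma$ does not change the space $H^{-s}(\Sigma)$.

\subsection{Gaussian Multiplicative Chaos and vertex operators}
Let $\phi_\eps$ be the average of $\phi$ over geodesic circles of radius $\eps$, or over half-circles at points of $\pl\Sigma_N$. The limits
\[
M(X,\dd x)=\lim_{\eps\to0}\eps^{\gamma^2/2}e^{\gamma X_\eps}\dd\vg,\qquad
M_\pl(X,\dd x)=\lim_{\eps\to0}\eps^{\gamma^2/4}e^{\frac\gamma2X_\eps}\dd\ell_g
\]
exist in probability, for the vague topology of measures on the interior of $\Sigma$ and on $\pl\Sigma_N\setminus\pl\Sigma_D$ respectively \cite{RV14,HRV18}. If $h$ is continuous on $\Sigma\setminus\pl\Sigma_D$, replacing $X$ by $X+h$ multiplies them by $e^{\gamma h}$ and $e^{\gamma h/2}$. We use two standard facts.
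\begin{itemize}
\item[(M1)] The expectations of $M$ and $M_\pl$ have locally bounded densities. In particular a fixed set of zero area (resp.\ length) almost surely has no mass.
\item[(M2)] The $M$-mass of a small disk and the $M_\pl$-mass of a small arc have negative moments of all orders \cite[Theorem 2.12]{RV14}.
\end{itemize}

We collect the vertex operators, the curvature term and the potential in the weight
\[
W_\eps(\phi)=\eps^{\,b}\,e^{\Lambda_\eps(\phi)-U(\phi)},\qquad b=\sum_i\frac{\alpha_i^2}2+\sum_j\frac{\beta_j^2}4,
\]
where
\begin{align*}
\Lambda_\eps(\phi)&=\sum_i\alpha_i\phi_\eps(x_i)+\sum_j\frac{\beta_j}2\phi_\eps(s_j)-\frac Q{4\pi}\int_\Sigma K_g\phi\,\dd\vg,\\
U(\phi)&=\int\mu\,M(\phi,\dd x)+\int\mu_B\,M_\pl(\phi,\dd x)\ \in[0,\infty].
\end{align*}
By the Girsanov theorem, for $0\leq F\leq1$,
\begin{equation}\label{girsanov}
\E\big[(FW_\eps)(X+h)\big]\leq Ce^{\Lambda_\eps(h)}\,\E\big[e^{-U(X+r_\eps+h)}\big],\qquad r_\eps(x):=\E[X(x)\Lambda_\eps(X)].
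\end{equation}
The logarithmic singularity of the Green function shows that $C=\sup_\eps\eps^b\,\E[e^{\Lambda_\eps(X)}]$ is finite, and that $r_\eps$ is bounded away from the marked points, uniformly in small $\eps$.

\section{Amplitudes}\label{sec:amp}

\subsection{Hilbert spaces and boundary fields}
Let $\cC$ be a union of $k$ parametrised circles and half-circles. We use the orthonormal basis of $L^2(\cC,\dd\theta)$ formed by
\[
\frac1{\sqrt{2\pi}},\ \frac{\cos j\theta}{\sqrt\pi},\ \frac{\sin j\theta}{\sqrt\pi}\ \text{ on each circle},\qquad
\frac1{\sqrt\pi},\ \sqrt{\frac2\pi}\cos j\theta\ \text{ on each half-circle}\qquad(j\geq1).
\]
We list it as $(e_n)_{n\geq1}$ in order of nondecreasing frequency $\omega_n$. Thus $\omega_n=0$ exactly when $n\leq k$, and then $e_n=L_n^{-1/2}$ on a component of length $L_n\in\{\pi,2\pi\}$. The space $H^{-s}(\cC)$ consists of the series $\varphi=\sum\varphi_ne_n$ with $\sum(1+\omega_n)^{-2s}\varphi_n^2<\infty$. It carries the measure
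\begin{equation}\label{mu}
\dd\mu_\cC(\varphi)=\prod_{n\leq k}\frac{\dd\varphi_n}{\sqrt{L_n}}\ \prod_{n>k}\frac{\sqrt{2\omega_n}}{2\pi}\,e^{-\frac{2\omega_n\varphi_n^2}{4\pi}}\dd\varphi_n .
\end{equation}
The mean of $\varphi$ on each component is distributed by Lebesgue measure, and $\varphi_n$ has variance $\pi/\omega_n$ for $n>k$. So $\mu_\cC$ is the product of the measures called $\mu_0$ (for circles) and $\mu_0^+$ (for half-circles) in \cite{GRW24}.

\subsection{Harmonic extension and its energy}
Suppose that every component of $\Sigma$ meets $\pl\Sigma_D$, and take $\cC=\pl\Sigma_D$.

\begin{lemma}[Collar estimate]\label{collar}
Let $\la\geq0$ and $\kappa_n=\sqrt{\omega_n^2+\la}$. If $\varphi$ is a finite sum of modes, then
\[
\sum_n\kappa_n\tanh(a\kappa_n)\varphi_n^2\ \leq\ \min\big\{\cE_\la(u):u\in H^1(\Sigma),\ u|_{\pl\Sigma_D}=\varphi\big\}\ \leq\ \sum_n\kappa_n\coth(a\kappa_n)\varphi_n^2 ,
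\]
where $\kappa\coth(a\kappa)$ means $1/a$ for $\kappa=0$.
\end{lemma}
\begin{proof}
On the collar write $u=\sum u_n(t)e_n$. The energy in the collar is $\sum_n\int_0^a(\dot u_n^2+\kappa_n^2u_n^2)\dd t$. Given $u_n(0)=\varphi_n$, the $n$-th integral is smallest when $u_n$ is proportional to $\cosh\kappa_n(a-t)$, and it then equals $\kappa_n\tanh(a\kappa_n)\varphi_n^2$. This is the lower bound. For the upper bound take $u_n$ proportional to $\sinh\kappa_n(a-t)$, or to $a-t$ if $\kappa_n=0$, and $u=0$ outside the collar.
\end{proof}

Let $P\varphi$ be the harmonic extension of $\varphi$, with Neumann condition on $\pl\Sigma_N$. It is given by
\[
P\varphi=P_0\varphi-\Delta_\Sigma^{-1}(\Delta P_0\varphi),\qquad P_0\varphi=\vartheta(t)\sum_n\varphi_ne^{-\omega_nt}e_n .
\]
For every distribution $\varphi$, the function $\Delta P_0\varphi$ is smooth and vanishes near $t=0$, so $P\varphi-P_0\varphi$ is smooth on $\Sigma$. Also $\|P_0\varphi\|_{L^2}^2\leq C\sum\varphi_n^2/(1+\omega_n)$. Hence $P$ is continuous from $H^{-s}(\pl\Sigma_D)$ to $L^2(\Sigma)$, and $P\varphi$ is smooth away from the components of $\pl\Sigma_D$ on which $\varphi\neq0$.

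For $\varphi$ with rapidly decreasing coefficients, set
\[
q(\varphi)=\cE(P\varphi)-\sum_n\omega_n\varphi_n^2 .
\]
Lemma \ref{collar} with $\la=0$ gives
\begin{equation}\label{qbound}
q(\varphi)\geq-\sum_n\omega_n\big(1-\tanh(a\omega_n)\big)\varphi_n^2,\qquad|q(\varphi)|\leq C\sum_ne^{-a\omega_n}\varphi_n^2 .
\end{equation}
By polarisation, the quadratic form $q$ extends continuously to every Sobolev space. By Green's formula it equals $2\pi(\varphi,(\mathbf D_\Sigma-\mathbf D)\varphi)_2$ in the notation of \cite{GRW24}, so $e^{-q/4\pi}$ is the free field amplitude of that paper.

\subsection{Amplitudes}
\begin{definition}[{\cite[Section 5.3]{GRW24}}]
Let $F$ be bounded and continuous on $H^{-s}(\Sigma)$. If every component of $\Sigma$ meets $\pl\Sigma_D$, set
\[
\cA_\Sigma(F,\psi)=(\det\Delta_\Sigma)^{-1/2}\,e^{-q(\psi)/4\pi}\lim_{\eps\to0}\E\big[(FW_\eps)(X+P\psi)\big].
\]
If $\Sigma$ is connected, $\pl\Sigma_D=\emptyset$ and \eqref{seiberg} holds, set
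\[
\cA_\Sigma(F)=\Big(\frac{\vg(\Sigma)}{\det\Delta_\Sigma}\Big)^{1/2}\lim_{\eps\to0}\int_\R\E\big[(FW_\eps)(c+X)\big]\,\dd c .
\]
\end{definition}
As in \cite{DKRV16,GRV19,HRV18,Wu22}, the Girsanov transform shows that these limits exist and are integrals of $F$ against finite measures. Integration against these measures defines the amplitudes for all measurable $F\geq0$.

\section{Gluing of amplitudes}\label{sec:gluing}

From now on $\Sigma$, $\Sigma'$ and $\Gamma$ are as in Theorem \ref{main}, $k=k_\ell+k_h$, and $e_n,\omega_n,L_n$ refer to $\cC=\Gamma$. A prime marks an object attached to $\Sigma'$. We abbreviate the boundary field $(\varphi,\varphi,\psi)$ on $\pl\Sigma'_D$ to $(\varphi,\psi)$. We speak of \emph{case} (D) if $\pl\Sigma_D\neq\emptyset$ and of \emph{case} (N) otherwise. In case (N) we put $P\psi=0$ and $q(\psi)=0$.

\subsection{Releasing the modes one at a time}
For $u\in H^1_D(\Sigma)$, let $u_n$ be the $n$-th Fourier coefficient of $u|_\Gamma$, and set
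\[
V_N=\{u\in H^1_D(\Sigma):u_n=0\text{ for all }n>N\},\qquad\text{so that }V_0=H^1_D(\Sigma').
\]
For $n\geq1$ and $\la\geq0$ define the \emph{capacity}
\[
d_n(\la)=\min\{\cE_\la(u):u\in V_n,\ u_n=1\},
\]
and let $h_n^\la$ be the minimiser. We write $d_n=d_n(0)$ and $h_n=h_n^0$.

The minimiser exists and is unique, and $d_n(\la)>0$, whenever $\cE_\la$ is coercive. This only leaves out case (N) with $\la=0$. There we take $V=\{u:u_k=0\}$ as complement of the constants. Then $h_k$ is the constant function $L_k^{-1/2}$ and $d_k=0$. For $n<k$ we have $V_n\subset V$, and for $n>k$ the problem is invariant under the addition of constants. So for $n\neq k$ there is a unique minimiser $h_n\in V$, and $d_n>0$.

\begin{lemma}\label{basis}
1) For $\la>0$, the $h_n^\la$ form an orthogonal basis of the orthogonal complement of $V_0$ in $(H^1_D(\Sigma),\cE_\la)$. The same holds for the $h_n$ in $(V,\cE)$, with $h_k$ omitted in case {\rm(N)}.

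2) For all $n\geq1$ and $\la\geq0$, with $\kappa_n=\sqrt{\omega_n^2+\la}$,
\begin{equation}\label{pinch}
2\kappa_n\tanh(a\kappa_n)\leq d_n(\la)\leq2\kappa_n\coth(a\kappa_n).
\end{equation}
\end{lemma}
\begin{proof}
1) The space $V_{n-1}$ has codimension one in $V_n$, and minimality says that $h_n^\la$ is orthogonal to $V_{n-1}$. It remains to see that $\bigcup_NV_N$ is dense. Given $u$, write $u=\sum u_n(t)e_n$ on the collar of $\Gamma$. Then $u-\vartheta(|t|)\sum_{n>N}u_n(t)e_n$ belongs to $V_N$ and tends to $u$ in $H^1$. It belongs to $V$ if $u$ does and $N\geq k$.

2) Apply Lemma \ref{collar} to $\Sigma'$, on whose boundary each mode of $\Gamma$ appears twice. For the lower bound keep only the $n$-th mode. For the upper bound take $u|_\Gamma=e_n$.
\end{proof}

Set $\bar\omega_n=\max(\omega_n,1)$. Set $\bar d_n=d_n$, except that $\bar d_k=\vg(\Sigma)/L_k$ in case (N). By \eqref{pinch}, the product
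\[
\Pi=\prod_{n\geq1}\frac{\bar d_n}{2\bar\omega_n}
\]
converges to a positive number. It appears in both of the next two propositions. The first is proved in Appendix \ref{app}.

\begin{proposition}\label{det}
We have $\ \det\Delta_\Sigma=(2\pi)^{k_\ell+k_h/2}\,\Pi\,\det\Delta_{\Sigma'}$.
\end{proposition}

\subsection{The Gaussian integral over the cut}
Let $\bE$ denote integration with respect to the measure
\begin{equation}\label{ymeasure}
\prod_{n\geq1}\frac{\sqrt{\bar d_n}}{2\pi}\,e^{-\frac{d_ny_n^2}{4\pi}}\dd y_n,\qquad\text{and set}\qquad Y=\sum_{n\geq1}y_nh_n .
\end{equation}
Each factor is the centred Gaussian law of variance $2\pi/d_n$, with one exception. In case (N), the term $c:=y_kh_k$ is a constant function and the $k$-th factor is $\frac1{2\pi}\vg(\Sigma)^{1/2}\dd c$. In case (D) we put $c=0$. By Lemma \ref{basis}, $Y-c$ is a subseries of \eqref{GFF}, so it converges almost surely in $H^{-s}(\Sigma)$.

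\begin{proposition}\label{gauss}
For every $\psi\in H^{-s}(\pl\Sigma_D)$ and every measurable $G\geq0$ on $H^{-s}(\Sigma)$,
\[
\int G\big(P'(\varphi,\psi)\big)\,e^{-q'(\varphi,\psi)/4\pi}\,\dd\mu_\Gamma(\varphi)=A\,\Pi^{-1/2}\,e^{-q(\psi)/4\pi}\,\bE\big[G(P\psi+Y)\big],
\]
where $A=\prod_{n\leq k}2\pi/\sqrt{2L_n}=\pi^{k_\ell/2}(2\pi)^{k_h/2}$.
\end{proposition}
\begin{proof}
$\bullet$ Assume first $\psi=0$. For $N\geq k$, let $Y^N=\sum_{n\leq N}y_nh_n$ and write $Y^N|_\Gamma=\varphi^N=\sum_{n\leq N}\varphi_ne_n$. The map $(y_n)_{n\leq N}\mapsto(\varphi_n)_{n\leq N}$ is triangular with unit diagonal, so it preserves Lebesgue measure. The $h_n$ are $\cE$-orthogonal to $V_0$ and to each other. Therefore
\[
Y^N=P'(\varphi^N,0),\qquad q'(\varphi^N,0)+\sum_{n\leq N}2\omega_n\varphi_n^2=\cE(Y^N)=\sum_{n\leq N}d_ny_n^2 .
\]
Let $G$ be bounded and continuous, and let $0\leq\eta\in C_c(\R^k)$. Comparing \eqref{mu} with \eqref{ymeasure} gives
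\begin{multline*}
\int\eta(\varphi_1,\dots,\varphi_k)\,G\big(P'(\varphi^N,0)\big)\,e^{-q'(\varphi^N,0)/4\pi}\,\dd\mu_\Gamma(\varphi)\\
=A\prod_{n\leq N}\Big(\frac{2\bar\omega_n}{\bar d_n}\Big)^{1/2}\,\bE\big[\eta(Y^N_1,\dots,Y^N_k)\,G(Y^N)\big].
\end{multline*}

Let $N\to\infty$. On the left the integrand converges, because $P'$ and $q'$ are continuous. By \eqref{qbound} it is dominated by a multiple of
\[
\eta(\varphi_1,\dots,\varphi_k)\exp\Big(\frac1{4\pi}\sum_{n>k}2\omega_n\big(1-\tanh(a\omega_n)\big)\varphi_n^2\Big),
\]
whose $\mu_\Gamma$-integral is a multiple of $\prod_{n>k}\tanh(a\omega_n)^{-1/2}<\infty$. On the right, $Y^N_1,\dots,Y^N_k$ converge almost everywhere, because the linear forms $u\mapsto u_n$ are continuous on $V$. In case (N) we have $Y^N_k=y_k$, so $\eta$ confines $y_k$ to a fixed bounded interval. Thus dominated convergence applies on both sides.

The limit is an identity between finite measures, so it holds for all measurable $G\geq0$. We conclude by letting $\eta$ increase to $1$.

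\medskip
$\bullet$ Now let $\psi$ be arbitrary, and set $\rho=(P\psi)|_\Gamma$. On the collar of $\Gamma$, the Fourier coefficients $w_n(t)$ of $P\psi$ solve $\ddot w_n=\omega_n^2w_n$. Hence
\[
|\rho_n|=\frac{|w_n(a)+w_n(-a)|}{2\cosh(a\omega_n)}\leq Ce^{-a\omega_n}\|\psi\|_{H^{-s}} .
\]
We claim that
\begin{align*}
P'(\varphi+\rho,\psi)&=P\psi+P'(\varphi,0),\\
q'(\varphi+\rho,\psi)&=q(\psi)+q'(\varphi,0)-\sum_n2\omega_n(2\varphi_n\rho_n+\rho_n^2).
\end{align*}
By continuity it suffices to check this when $\varphi$ and $\psi$ are finite sums of modes. The first identity is then the uniqueness of the harmonic extension. The second follows from it, because $P'(\varphi,0)\in H^1_D(\Sigma)$ is $\cE$-orthogonal to $P\psi$.

By the Cameron--Martin theorem, the substitution $\varphi\mapsto\varphi+\rho$ multiplies $\dd\mu_\Gamma$ by $\exp\big(-\frac1{4\pi}\sum2\omega_n(2\varphi_n\rho_n+\rho_n^2)\big)$. This cancels the last sum above. We are left with the case $\psi=0$ for the function $G(P\psi+\cdot)$.
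\end{proof}

\subsection{Proof of Theorem \ref{main}}
Both sides of \eqref{gluing} are integrals of $F$ against measures, and the left one is finite. So we may assume that $F$ is continuous and $0\leq F\leq1$. Let $X'$ be the GFF of $\Sigma'$, independent of $Y$. For $h$ in the range of $P'$, set
\[
B_\eps(h)=\E\big[(FW'_\eps)(X'+h)\big],\qquad B(h)=\lim_{\eps\to0}B_\eps(h).
\]
Proposition \ref{gauss} shows that, almost everywhere, $Y$ is of the form $P'(\varphi,0)$ and $P\psi+Y$ is in the range of $P'$. In particular $Y$ is continuous on $\Sigma\setminus\Gamma$. With $G=B$, the same proposition gives
\begin{equation}\label{rhs}
\int\cA_{\Sigma'}(F,\varphi,\varphi,\psi)\,\dd\mu_\Gamma(\varphi)=A\,(\Pi\det\Delta_{\Sigma'})^{-1/2}\,e^{-q(\psi)/4\pi}\,\bE\big[B(P\psi+Y)\big].
\end{equation}

By Lemma \ref{basis}, an orthonormal basis of $V_0$ and the functions $h_n/\sqrt{d_n}$ with $d_n>0$ together form an orthonormal basis of $V$. Thus $X'+Y-c$ is a GFF on $\Sigma$. Consider the field $X'+P\psi+Y$. Its chaos measures on $\Sigma$ and on $\Sigma'$ agree outside $\Gamma$, since on a compact set disjoint from $\Gamma\cup\pl\Sigma_D$ they have the same regularisations for small $\eps$. By (M1), those on $\Sigma$ give no mass to $\Gamma$. So $W_\eps=W'_\eps$ almost everywhere on this field, for small $\eps$. Recalling the normalisation of the $k$-th factor of \eqref{ymeasure} in case (N), we obtain
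\begin{equation}\label{lhs}
\cA_\Sigma(F,\psi)=\delta\,(\det\Delta_\Sigma)^{-1/2}\,e^{-q(\psi)/4\pi}\lim_{\eps\to0}\bE\big[B_\eps(P\psi+Y)\big].
\end{equation}

We check that the limit commutes with $\bE$. Let $S$ be the supremum of $|Y-c|$ outside the open collar of $\Gamma$. It is the supremum of a continuous Gaussian field on a compact set, so it has exponential moments of all orders by Fernique's theorem. In case (N), the Gauss--Bonnet formula gives $\Lambda_\eps(c)=\sigma c$. Since $U\geq0$, the bound \eqref{girsanov} on $\Sigma'$ yields
\[
B_\eps(P\psi+Y)\leq Ce^{\sigma c+CS},
\]
with $C$ depending on $\psi$ but not on $\eps$. This is integrable in case (D), where $c=0$, and on $\{c\leq0\}$ in case (N), where $\sigma>0$.

For $c>0$ in case (N), choose a small disk if $\mu>0$, and otherwise a small boundary arc on which $\mu_B>0$. Reducing $a$ if necessary, we take it away from the collar and from the marked points. If $m$ is its mass for $M(X',\cdot)$, resp.\ $M_\pl(X',\cdot)$, then $U'(X'+r'_\eps+Y)\geq C^{-1}e^{\gamma c/2-\gamma S}m$. We use $e^{-x}\leq C_px^{-p}$ in \eqref{girsanov}, then (M2), and get
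\[
B_\eps(Y)\leq C_p\,e^{(\sigma-p\gamma/2)c+C_pS}.
\]
This is integrable on $\{c>0\}$ when $p>2\sigma/\gamma$.

By dominated convergence, the limit in \eqref{lhs} is $\bE[B(P\psi+Y)]$. Comparing with \eqref{rhs} and using Proposition \ref{det}, we get \eqref{gluing} with
\[
C_\Gamma=\frac\delta A\Big(\frac{\Pi\det\Delta_{\Sigma'}}{\det\Delta_\Sigma}\Big)^{1/2}
=\frac{\delta}{\pi^{k_\ell/2}(2\pi)^{k_h/2}\,(2\pi)^{k_\ell/2+k_h/4}}
=\frac{\delta}{(\sqrt2\,\pi)^{k_\ell}(2\pi)^{3k_h/4}} .
\]
This completes the proof.\qed

\begin{remark}
The theorem also shows that amplitudes are vectors of the Hilbert space. Let $\Sigma_0$ be connected, with nonempty Dirichlet boundary containing $b_h$ half-circles. Glue it to its mirror image along the whole Dirichlet boundary. The resulting surface $\Sigma$ has Euler characteristic $2\chi(\Sigma_0)-b_h$, and \eqref{gluing} reads $\cA_\Sigma(1)=C_\Gamma\|\cA_{\Sigma_0}(1,\cdot)\|^2_{L^2(\mu_\Gamma)}$. So this norm is finite if $\sum\alpha_i+\sum\beta_j/2>Q(\chi(\Sigma_0)-b_h/2)$ and $\mu,\mu_B$ do not both vanish.
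\end{remark}

\begin{remark}
Two of our conventions can be relaxed. First, for $F=1$ the field $\psi$ may be any distribution. Indeed $q$ and $\rho$ are continuous in every Sobolev norm, and $W_\eps$ only sees $P\psi$ as a smooth function on $\Sigma\setminus\pl\Sigma_D$.

Second, \cite{GRW24} also defines amplitudes for metrics $e^\omega g$, smooth on the double, with $\omega=0$ on $\pl\Sigma_D$. The proof applies to them if $\omega$ vanishes near $\Gamma$. The objects $\cE,P,q$ are conformally invariant, and Lemma \ref{collar} is used with $\la>0$ only for data carried by $\Gamma$. The additional factors involving the geodesic curvature of $\pl\Sigma_D$ are the same on both sides of \eqref{gluing}.
\end{remark}

\appendix
\section{Determinants of Laplacians}\label{app}

\begin{proof}[Proof of Proposition \ref{det}]
Let $\la_j$ and $\la_j'$ be the eigenvalues of $\Delta_\Sigma$ and $\Delta_{\Sigma'}$. Norms and brackets are those of $L^2(\Sigma)=L^2(\Sigma')$.

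\medskip\noindent\textbf{Step 1: a trace identity.}
We show that $\la_j\leq\la_j'$ and that, for almost every $\la>0$,
\begin{equation}\label{trace}
\sum_j\Big(\frac1{\la_j+\la}-\frac1{\la_j'+\la}\Big)=\sum_n\pl_\la\log d_n(\la).
\end{equation}
Let $R=(\Delta_\Sigma+\la)^{-1}$ and $R'=(\Delta_{\Sigma'}+\la)^{-1}$. For $w\in L^2$, the function $Rw$ represents the linear form $\langle w,\cdot\rangle$ in $(H^1_D(\Sigma),\cE_\la)$. So $\langle Rw,w\rangle=\sum_i\langle w,v_i\rangle^2$ for any orthonormal basis $(v_i)$ of this space. The same holds for $R'$ and $V_0$. By Lemma \ref{basis},
\[
\langle(R-R')w,w\rangle=\sum_n\frac{\langle w,h_n^\la\rangle^2}{d_n(\la)},\qquad\text{hence}\qquad R\geq R',\quad\operatorname{Tr}(R-R')=\sum_n\frac{\|h_n^\la\|^2}{d_n(\la)} .
\]
In particular $\la_j\leq\la_j'$.

The function $d_n(\cdot)$ is a minimum of nondecreasing affine functions, so it is concave, nondecreasing and continuous on $[0,\infty)$. The affine function $x\mapsto\cE_x(h_n^\la)$ lies above it and touches it at $\la$. Thus $\pl_\la d_n(\la)=\|h_n^\la\|^2$ wherever the derivative exists, and $\operatorname{Tr}(R-R')$ is the right side of \eqref{trace}.

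For the left side, recall Ky Fan's principle \cite{Fan49}: the sum of the $N$ largest eigenvalues of a positive compact operator $K$ is the maximum of $\sum_{j\leq N}\langle Kw_j,w_j\rangle$ over orthonormal families. If $(w_j)$ and $(w_j')$ are orthonormal eigenbases of $R$ and $R'$, it gives
\[
\sum_{j\leq N}\langle(R-R')w_j',w_j'\rangle\leq\sum_{j\leq N}\Big(\frac1{\la_j+\la}-\frac1{\la_j'+\la}\Big)\leq\sum_{j\leq N}\langle(R-R')w_j,w_j\rangle .
\]
Both bounds tend to $\operatorname{Tr}(R-R')$. This proves \eqref{trace}.

\medskip\noindent\textbf{Step 2: the zero eigenvalue.}
In case (N), testing with the constant $h_k$ gives
\[
\cE(h_k^\la)+\la\|h_k^\la\|^2=d_k(\la)\leq\la\|h_k\|^2=\la\bar d_k .
\]
Since $h_k^\la-h_k\in V$, the Poincar\'e inequality shows that $h_k^\la\to h_k$ in $L^2$ as $\la\to0$. The same display then gives $d_k(\la)/\la\to\bar d_k$.

For the rest of the proof, in case (N), we replace $\la_1=0$ by $1$ and $d_k(\la)$ by $(1+1/\la)d_k(\la)$. This adds $\frac1{1+\la}-\frac1\la$ to both sides of \eqref{trace}. It adds $1$ to $\zeta_\Sigma$ and so does not change $\det\Delta_\Sigma$. In both cases all the $\la_j$ are now positive, and $d_n(\la)\to\bar d_n$ as $\la\to0$. In each series of \eqref{trace} all terms but at most one are nonnegative, so we may integrate term by term.

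\medskip\noindent\textbf{Step 3: Mellin transform.}
Set
\[
f(\la)=\sum_n\log\frac{d_n(\la)}{2\sqrt{\bar\omega_n^2+\la}} .
\]
By \eqref{pinch}, the terms with $n>k$ are bounded in absolute value by $\log\coth(a\kappa_n)\leq Ce^{-a(\omega_n+\sqrt\la)}$, and the other $k$ terms are $O(1/\la)$ at infinity. So $f$ is continuous on $[0,\infty)$, $f(0)=\log\Pi$, and $f(\la)=O(1/\la)$ as $\la\to\infty$. Integrating \eqref{trace} shows that $f$ is a primitive of
\[
T(\la)=\sum_j\Big(\frac1{\la_j+\la}-\frac1{\la_j'+\la}\Big)-\frac12\sum_n\frac1{\bar\omega_n^2+\la}.
\]
In particular the first series converges for some $\la$. Its terms are $(\la_j'-\la_j)/((\la_j+\la)(\la_j'+\la))$, so it converges absolutely at $\la=0$ as well, and $T$ is bounded on $[0,\infty)$.

Let $z\in(1/2,1)$. An integration by parts on $[1,\infty)$ gives
\[
\int_0^\infty\la^{-z}T(\la)\,\dd\la=J(z):=\int_0^1\la^{-z}T(\la)\,\dd\la-f(1)+z\int_1^\infty\la^{-z-1}f(\la)\,\dd\la .
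\]
The function $J$ is holomorphic for $|\operatorname{Re}z|<1$, and $J(0)=-f(0)=-\log\Pi$. Now use
\[
x^{-z}=\frac{\sin\pi z}\pi\int_0^\infty\frac{\la^{-z}}{x+\la}\,\dd\la,\qquad\frac12\sum_n\bar\omega_n^{-2z}=\frac k2+\Big(k_\ell+\frac{k_h}2\Big)\zeta_{\rm R}(2z),
\]
where $\zeta_{\rm R}$ is the Riemann zeta function. We obtain
\begin{equation}\label{zeta}
\sum_j\big(\la_j^{-z}-(\la_j')^{-z}\big)=\frac k2+\Big(k_\ell+\frac{k_h}2\Big)\zeta_{\rm R}(2z)+\frac{\sin\pi z}\pi J(z).
\end{equation}

The left side is $z\sum_j\int_{\la_j}^{\la_j'}x^{-z-1}\dd x$. It converges absolutely for $z\in(1/2,1)$, hence locally uniformly for $\operatorname{Re}z>1/2$, and it equals $\zeta_\Sigma-\zeta_{\Sigma'}$ for $\operatorname{Re}z>1$. So the right side of \eqref{zeta} is the meromorphic continuation of $\zeta_\Sigma-\zeta_{\Sigma'}$ to the strip $|\operatorname{Re}z|<1$. We differentiate at $z=0$ and use $\pl_z\zeta_{\rm R}(0)=-\frac12\log2\pi$. This gives
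\[
\log\det\Delta_\Sigma-\log\det\Delta_{\Sigma'}=\Big(k_\ell+\frac{k_h}2\Big)\log2\pi+\log\Pi .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:zeta}
The proof of \eqref{zeta} does not assume that either zeta function can be continued. Let $\Sigma_0$ be a connected admissible surface with corners, and let $\Sigma$ be its double along the Dirichlet boundary. Then $\Sigma$ has no corners and $\zeta_{\Sigma'}=2\zeta_{\Sigma_0}$. So \eqref{zeta} continues $\zeta_{\Sigma_0}$ meromorphically to $\operatorname{Re}z>-1$, with no pole at $0$.
\end{remark}

\end{document}
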